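\documentclass[twocolumn,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Universality of the Reentrant Extended Phase at Every Irrational Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scaling of wave functions for an electron on a square lattice
with a magnetic field and unequal diagonal couplings. For every irrational
flux, we prove that the decimation flow at the band edge approaches an
explicit universal orbit throughout the reentrant extended phase. The orbit
is fixed by the continued fraction of the flux and the winding number of the
hopping amplitude. At the golden mean it is the 6-cycle found by Ketoja and
Satija. The result holds for all analytic chains with nonvanishing hopping
and a subcritical band edge, and subcriticality is also necessary. It follows
from the existence of an absolutely continuous invariant direction at every
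subcritical gap edge, even at fluxes where no smooth Bloch wave exists.
\end{abstract}
\maketitle

While the spectrum of the Harper equation \cite{Harper} and of its extension
to diagonal hopping is now known in great detail, our picture of the scaling
of the wave functions still comes largely from numerical renormalization at
the golden mean. Here we consider the tight binding model (TBM)
\begin{equation}
c(\theta_k)\psi_{k+1}+\overline{c(\theta_{k-1})}\,\psi_{k-1}
+v(\theta_k)\psi_k=E\psi_k , \label{tbm}
\end{equation}
where $\theta_k=k\sigma+\phi$, the flux $\sigma$ is irrational, and $c$ and
$v$ are analytic with period one, $v$ being real. An electron with
nearest-neighbor couplings $t_a,t_b>0$ and next-nearest-neighbor (NNN)
couplings $t_{ab},t_{a\bar b}\ge0$ corresponds to \cite{Thou}
\begin{align}
c(\theta)&=t_a+t_{ab}e^{i\pi(2\theta+\sigma)}
+t_{a\bar b}e^{-i\pi(2\theta+\sigma)},\nonumber\\
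v(\theta)&=2t_b\cos2\pi\theta . \label{ehm}
\end{align}
We write $t_d=t_{ab}+t_{a\bar b}$.

Ketoja and Satija \cite{KS} discovered that for $t_{ab}\ne t_{a\bar b}$ this
model has two extended phases: the ordinary one, $t_a>\max(t_b,t_d)$, and a
reentrant one, $t_d>\max(t_a,t_b)$. For the golden mean flux and the lowest
energy $E_{min}$, they associated the second phase with a complex 6-cycle of
a decimation scheme. They derived the cycle in the limit of one infinitely
strong NNN coupling, and observed numerically that it attracts the whole
phase.

The spectral side of this phase diagram has since been established.
Jitomirskaya and Marx \cite{JM} computed the Lyapunov exponent, and Avila,
Jitomirskaya, and Marx \cite{AJM} showed that in both extended phases the
spectrum is purely absolutely continuous for all irrational $\sigma$ and
almost all $\phi$. Renormalization fixed points have been constructed for the
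strong coupling limit \cite{MOW} and for the critical point \cite{KK} of the
Harper equation.

The spectral type does not determine the flow at one prescribed energy. For
Diophantine $\sigma$, one can combine Avila's almost reducibility theorem
\cite{ARC} with reducibility at gap edges \cite{AJ} to obtain an analytic
Bloch wave, from which the flow can be read off. For general $\sigma$, the
known constructions \cite{HY,AYZ} give a different approximate normal form on
each scale, and the transformations to these forms need not converge.

In this paper, we show that at a gap edge one direction singled out by such
transformations does converge, in total variation, for every irrational
$\sigma$. This determines the asymptotic decimation flow with no arithmetic
condition and no small parameter. We also prove a converse, so that the
extended phase defined by decimation coincides with the subcritical phase of
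Avila's global theory \cite{Glob}.

We assume throughout that $c$ has no real zeros. For Eq.~(\ref{ehm}) with
unequal NNN couplings, this excludes only $t_d=t_a$. Put $w=|c|$ and
\begin{equation}
\arg c(\theta)=\pi m(2\theta+\sigma)+\chi_0+\chi(\theta), \label{arg}
\end{equation}
where $m$ is the winding number of $c$ and $\chi$ is periodic with zero mean.
(The winding number also governs the duality criterion of Ref.~\cite{HJ}.)
In Eq.~(\ref{ehm}), $c$ traces an ellipse with center $t_a$ and real semiaxis
$t_d$. Thus $m=0$ for $t_d<t_a$ and $m={\rm sgn}(t_{ab}-t_{a\bar b})$ for
$t_d>t_a$, while $\chi_0=0$ by reflection symmetry. The substitution
$\psi_k=(-1)^k\exp[-i\sum_{j=0}^{k-1}\arg c(\theta_j)]\,u_k$ gives
\begin{equation}
w_ku_{k+1}+w_{k-1}u_{k-1}=[v(\theta_k)-E]u_k , \label{real}
\end{equation}
with $w_k=w(\theta_k)$. At $E_{min}$ this equation has a positive solution for
every $\phi$ \cite{Teschl}, and we call the corresponding $\psi$ a ground
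state. The vectors $U_k=w_{k-1}^{1/2}(u_k,u_{k-1})^T$ obey
$U_{k+1}=A(\theta_k)U_k$, where
\begin{equation}
A(\theta)=\frac1{\sqrt{w(\theta)w(\theta-\sigma)}}
\begin{pmatrix}v(\theta)-E&-w(\theta-\sigma)\\ w(\theta)&0\end{pmatrix}
\end{equation}
has determinant one. Let $\gamma(y)$ be the Lyapunov exponent of
$A(\theta+iy)$. The energy is {\em subcritical} if $\gamma(y)=0$ for all small
$y$. For Eq.~(\ref{ehm}) with nonvanishing $c$, an energy in the spectrum is
subcritical exactly when $t_b<\max(t_a,t_d)$ \cite{JM,AJM}.

Let $p_n/q_n$ be the continued fraction approximants of $\sigma$ and
$\delta_n=q_n\sigma-p_n$, so that $1/2<q_{n+1}|\delta_n|<1$. Replacing the
Fibonacci numbers of Ref.~\cite{KS} by $q_n$, we define the decimation
functions by requiring
\begin{equation}
f_n(k)\psi_{k+q_{n+1}}=\psi_{k+q_n}+e_n(k)\psi_k \label{dec}
\end{equation}
for all solutions of Eq.~(\ref{tbm}). The scaling ratios of a ground state are
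$\zeta_n(k)=\psi_{k+q_n}/\psi_k$. They will be compared with the phase factors
\begin{equation}
\Theta_n(k)=(-1)^{q_n}e^{-iq_n\chi_0}\,
e^{-i\pi mq_n(2\theta_k+q_n\sigma)} . \label{Theta}
\end{equation}

Our results are the following four statements. In the first three, $\sigma$ is
an arbitrary irrational number. The errors in (i) and (ii) vanish as
$n\to\infty$ uniformly in $k$ and $\phi$.

(i) Let $E$ be a subcritical edge of an open gap, the two ends of the spectrum
included. Then there is an absolutely continuous field of lines $\xi(\theta)$
in the plane, of period one, with $A(\theta)\xi(\theta)=\xi(\theta+\sigma)$.
The solution with $U_k\in\xi(\theta_k)$ satisfies
\begin{equation}
\psi_{k+q_n}=\pm\Theta_n(k)\psi_k+o(|\psi_k|+|\psi_{k-1}|). \label{gap}
\end{equation}

(ii) If $E_{min}$ is subcritical, the ground state is unique up to a factor,
and
\begin{align}
\zeta_n(k)&=\Theta_n(k)+o(1),\nonumber\\
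e_n(k)&=-\Big(1-\frac{q_n}{q_{n+1}}\Big)\Theta_n(k)+o(1),\label{flow}\\
f_n(k)&=\frac{q_n}{q_{n+1}}\,\frac{\Theta_n(k)}{\Theta_{n+1}(k)}+o(1).
\nonumber
\end{align}

(iii) Conversely, if for one $\phi$ a ground state has $|\zeta_n(k)|\to1$
uniformly in $k$, then $E_{min}$ is subcritical.

(iv) No modulus of continuity can be added to (i). Given any modulus $\omega$,
the field $\xi$ of the Harper equation ($t_d=0$, $t_b<t_a$) at $E_{min}$
violates every bound
$|\xi(\theta)-\xi(\theta')|\le C\omega(|\theta-\theta'|)$ for a residual set
of fluxes. In particular, for a residual set of fluxes there is no Bloch wave
$u_k=u(\theta_k)$ with a positive H\"older continuous $u$.

For the electron problem with $t_{ab}\ne t_{a\bar b}$ and $t_d\neq t_a$, it
follows that Eq.~(\ref{flow}) holds if and only if $t_b<\max(t_a,t_d)$. The
couplings enter the limit only through $m$, which is $0$ in the ordinary phase
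and $\pm1$ in the reentrant one. In the latter, for $\phi=1/2$,
\begin{equation}
\zeta_n(0)=(-1)^{p_nq_n}e^{-i\pi mq_n\delta_n}+o(1). \label{zeta}
\end{equation}
If all partial quotients of $\sigma$ equal $r$, then
$q_n\delta_n=(-1)^n/\sqrt{r^2+4}+o(1)$. The product $p_nq_n$ is always even
for even $r$, and is odd once in three steps for odd $r$. Hence
Eq.~(\ref{zeta}) is a 2-cycle or a 6-cycle, as listed in Table~I. For $r=1$,
Eq.~(\ref{flow}) is the orbit that was obtained at infinite coupling in
Ref.~\cite{KS}, and (ii) proves that it attracts the entire reentrant phase.

The derivation uses four known facts.

(a) The function $\gamma(y)$ is even, convex, and piecewise linear, with
slopes in $2\pi\mathbb Z$ \cite{Glob}.

(b) At a subcritical energy there is a strip around the real axis in which
matrices $B(\theta+\sigma)^{-1}A(\theta)B(\theta)$ come uniformly and
arbitrarily close to a fixed constant matrix. Each $B$ is analytic in the
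strip, periodic up to sign, and in $SL(2,\mathbb R)$ for real $\theta$
\cite{ARC,WZ}. The constant cannot be hyperbolic because $\gamma(0)=0$. After
further constant conjugations we may take it to be a rotation $e^{\mu J}$,
where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

(c) The rotation number, the mean number of half turns of a solution per unit
time, exists and does not depend on the solution. For a discrete chain it is
defined modulo one. It is continuous in $E$, and in a gap it is a constant
belonging to $\mathbb Z\sigma+\mathbb Z$. A continuous change of frame making
$j$ half turns in $\theta$ shifts it by $-j\sigma$ \cite{JMo}.

(d) If $g$ is periodic, absolutely continuous, and of zero mean, then
$\sum_{j=0}^{q_n-1}g(\theta+j\sigma)\to0$ uniformly \cite{Herman}. Indeed,
this is clear for trigonometric polynomials, which approximate $g$ in
variation, and the Denjoy--Koksma inequality bounds the sum for the remainder
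by its variation.

To prove (i), we first pass to continuous time, following You and Zhou
\cite{YZ}. Consider $\dot X=F(\theta+\sigma t,t)X$, where
$F=\sum F_{jl}e^{2\pi i(j\theta+lt)}$ is real and traceless. We use the
submultiplicative norm $\|F\|_h=\sum|F_{jl}|e^{2\pi h|j|}$, allowing
half-integer $j,l$ for frames that are periodic up to sign. A frame
$W(\theta,t)$ changes $F$ into $W^{-1}FW-W^{-1}\partial W$, with
$\partial=\sigma\partial_\theta+\partial_t$. Up to sign, it conjugates the
time-one map by $W(\theta,0)$. If it makes $j$ half turns in $\theta$ and $l$
in $t$, it lowers the rotation number by $j\sigma+l$.

Write $F=\mu J+R$ and expand $R$ in modes $M_\nu e^{2\pi i(j\theta+lt)}$, where
$[J,M_\nu]=2i\nu M_\nu$ and $\nu=0,\pm1$. The derivation
${\cal D}=\partial-\mu[J,\cdot\,]$ multiplies a mode by $2\pi i\Delta$, where
\begin{equation}
\Delta=j\sigma+l-\nu\mu/\pi .
\end{equation}
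Multiply the time-one map by $e^{-\mu J}$ and take the logarithm. The result
depends analytically on small $R$, and its derivative at $R=0$ sends the above
mode to $M_\nu e^{2\pi ij\theta}\int_0^1e^{2\pi i\Delta t}dt$. For each $j$
and $\nu$ some $l$ gives $|\Delta|\le1/2$, and then the integral has modulus
at least $2/\pi$. So the derivative is onto. By the implicit function theorem
and (b), $A$ is conjugate to the time-one map of a system
\begin{equation}
F=\mu J+R,\qquad\|R\|_h\le2\rho,\qquad\rho^{1/16}\le h\le1, \label{state}
\end{equation}
with $\rho$ as small as we wish. Its Lyapunov exponent is zero, and by (c) its
rotation number lies in $\mathbb Z\sigma+\mathbb Z$.

Next we describe a step that reproduces Eq.~(\ref{state}) with a much smaller
$\rho$. It is a version of the scheme of Hou and You \cite{HY}. Below, $C$ and
the $O$ symbols denote constants that are the same at all steps. Choose
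consecutive denominators $q\le\rho^{-1/4}<q'$, let $p/q$ be the approximant,
and put $\delta=q\sigma-p$ and $\eta=\rho^{1/2}$. Note that
\begin{equation}
\eta q\le\rho^{1/4},\qquad hq'\ge q'^{\,3/4}\ge\rho^{-3/16}. \label{sizes}
\end{equation}
Call a mode resonant if $|\Delta|<\eta$, and let $\Pi$ project on the other
modes. In a frame $e^Y$ with $Y=\Pi Y$ and $V={\cal D}Y$, the system is
$\mu J+S$, where
\begin{equation}
S=e^{-Y}Re^Y-\int_0^1e^{-\tau Y}Ve^{\tau Y}d\tau\equiv R-V+Q(V).
\end{equation}
Since $\|Y\|_h\le C\|V\|_h/\eta$, the map $Q$ has Lipschitz constant
$O(\rho/\eta)$ for $\|V\|_h\le C\rho$, and $Q(0)=0$. Thus $V=\Pi[R+Q(V)]$ can
be solved by contraction. Then $S$ contains only resonant modes, and
\begin{equation}
\eta\|Y\|_h+\|S-R\|_h\le C\|\Pi R\|_h . \label{elim}
\end{equation}

Split $S=S_0+S_1$, where $S_0$ contains the modes with $|j|\le q'/4$. Let
$(j,l)$ be the difference of two resonant pairs in this range with the same
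$\nu$. The integer $ql+pj=q(j\sigma+l)-j\delta$ has modulus below
$2\eta q+1/2<1$. Hence $(j,l)$ is a multiple of $(q,-p)$.

Suppose that the range contains resonant pairs with $\nu=1$, and let
$(j_*,l_*)$ be one with the least $|j|$. The frame
$\Omega=\exp[\pi(j_*\theta+l_*t)J]$ shifts each pair by $-\nu(j_*,l_*)$, which
at most doubles $|j|$ for the modes of $S$. It also reduces $|\mu|$ below
$\pi\eta$. So it turns $\mu J+S_0$ into a function $G(x)$ of the single
variable $x=q\theta-pt$, with $\|G\|_{h/2}\le C\eta$. If there is no such
pair, $S_0$ is already a function of $x$ and is proportional to $J$. We then
take $\Omega=1$ and $G=S_0$, and carry along the term $\mu J$, which commutes
with the next transformation.

As $\dot x=\delta$, Floquet theory applies to $G$. Let $\delta\Phi'=G\Phi$ and
$\Phi(0)=1$. For $|{\rm Re}\,x|\le1$ and $|{\rm Im}\,x|\le qh/2$, Gronwall's
inequality gives $|\Phi|\le e^{C\eta qq'}$. Let $\Lambda$ be the principal
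logarithm of $\pm\Phi(1)$, the sign making the trace nonnegative. Then
$|\Lambda|\le C|\Phi(1)|$. The eigenvalues of $\Lambda$ are either real, or
imaginary with modulus at most $\pi/2$. In both cases they are $O(\eta q')$,
since $\Phi(1)=1+O(\eta q')$ when $\eta q'$ is small. The frame
$P=\Phi(x)e^{-x\Lambda}$ is periodic up to sign and turns $G$ into
$\delta\Lambda$. By Cauchy's estimate and Eq.~(\ref{sizes}),
\begin{equation}
K\equiv\|P\|_{h/4}+|\Lambda|\le\frac{Cq}h\,e^{C\eta qq'}=e^{o(hq')}
\label{K}
\end{equation}
as $\rho\to0$. The transformed $S_1$ has norm at most $CK^2e^{-\pi hq'/4}$ in
the width $h/4$. This is less than $\rho_+^5$ if we set
\begin{equation}
h_+=h/4,\qquad\rho_+=e^{-hq'/10}. \label{new}
\end{equation}
These values again satisfy $\rho_+^{1/16}\le h_+$.

When $\mu J$ was carried along, the new constant is a multiple of $J$ and the
step is finished. Otherwise a constant rotation, which we absorb in $P$,
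brings $\delta\Lambda$ to the form $aN+bN^T$, where
$N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$|b|\le|a|\le K\le1/\rho_+$. There are two cases.

The elliptic case is $|b|>3\rho_+^5$. Here $ab>0$ is impossible, for
$d(X_1X_2)/dt$ would have a fixed sign and modulus at least $2\rho_+^5|X|^2$,
giving a positive Lyapunov exponent. So $ab<0$. The angular velocity is then
bounded away from zero, and the rotation number does not vanish. A constant
diagonal frame turns $aN+bN^T$ into $\mu_+J$ with $|\mu_+|\le\pi|\delta|/2$,
and multiplies the remainder by at most $|a/b|^{1/2}\le\rho_+^{-3}$.

In the parabolic case, $|b|\le3\rho_+^5$, the system is $aN+O(\rho_+^5)$ and
we take $\mu_+=0$. If $|a|>\rho_+$, we pass to the frame
$D={\rm diag}(d,1/d)$ with $d^2=|a|/\rho_+$, which gives
$\pm\rho_+N+O(\rho_+^3)$. Otherwise we put $D=1$. In all cases
Eq.~(\ref{state}) is recovered, and the step can be repeated indefinitely.

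The rotation number is removed after finitely many steps. Write it as
$j\sigma+l$. A step subtracts $(j_*,l_*)+n_0(q,-p)$ from $(j,l)$, where $n_0$
counts the half turns of $P$ and the first term is absent if $\Omega=1$. Since
$n_0\delta$ is the difference between the rotation numbers of $G$ and
$\delta\Lambda$, we have $|n_0|\le C\eta q'+1/2$. So $|j|$ grows by at most
$q'$, whereas the next $q'$ exceeds $\exp(q'^{\,3/4}/40)$. Eventually a step
begins with $|j|\le q'/4$. By Eq.~(\ref{state}),
$|j\sigma+l-\mu/\pi|<\eta$, so $(j,l)$ is itself a resonant pair with $\nu=1$.
It differs from $(j_*,l_*)$ by a multiple of $(q,-p)$, and the new rotation
number is a multiple of $\delta$. Its modulus is at most
$|\delta|/2+\rho_+<|\delta|$, and therefore it is zero. The step thus ends in
the parabolic case. The same argument applies to all later steps, which have
$\mu=0$, $\Omega=1$, and $n_0=0$.

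Label these later steps by $s$. Let $Z_s(\theta)$ be the accumulated frame at
$t=0$, including $B$, in which the system is $a_sN+O(\rho_s^5)$. Then
\begin{equation}
Z_{s+1}=Z_sD_se^{Y_s}P_s . \label{Z}
\end{equation}
We have $|D_s|\le1/\rho_s$. By Eqs.~(\ref{sizes}), (\ref{K}), and (\ref{new}),
both $\ln K_s$ and $|\ln\rho_s|$ are $o(|\ln\rho_{s+1}|)$. Hence, for large
$s$,
\begin{equation}
\|Z_s\|_{h_s}+|a_s|\le\rho_s^{-1/100}. \label{Zbound}
\end{equation}

The openness of the gap forces $|a_s|>\rho_s$ for all large $s$. Otherwise, in
the frame $Z_s$, the two-step transfer matrix would be $\pm1+O(\rho_s)$. Now
vary the energy with $U_0$ fixed. Differentiating $A$ gives
$\det(U_2,\partial_EU_2)=u_0^2+u_1^2$. Thus the polar angle of $Z_s^{-1}U_2$
has the derivative $(u_0^2+u_1^2)/|Z_s^{-1}U_2|^2$, which lies between
$\rho_s^{1/50}/C$ and $C\rho_s^{-1/50}$. At the energies $E\pm\rho_s^{1/2}$,
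every direction would therefore turn in each double step by a small angle of
sign $\pm$, bounded away from zero. The rotation number at both energies would
differ from that at $E$. This contradicts (c), because for large $s$ one of
them lies in the gap.

We come to the main estimate, which compares the first columns of $Z_s$ and
$Z_{s+1}$. Drop the index $s$. The step begins with $F=\pm\rho N+O(\rho^3)$.
Constants are resonant when $\mu=0$, so Eq.~(\ref{elim}) gives
$Y=O(\rho^{5/2})$ and $G=\pm\rho N+O(\rho^3)$. The first column $P_1$ of $P$
satisfies exactly $\delta P_1'=\tilde GP_1$, with
\begin{equation}
\tilde G=G-bPN^TP^{-1}=\pm\rho N+O(\rho^3)
\end{equation}
for $|{\rm Im}\,x|\le h/4$. Here we used $|b|K^2\le3\rho_+^3$. The slope
$\kappa$ of $P_1$ obeys the Riccati equation
\begin{equation}
\delta\kappa'=g(x,\kappa)\equiv\tilde G_{21}
+(\tilde G_{22}-\tilde G_{11})\kappa-\tilde G_{12}\kappa^2 . \label{ric}
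\end{equation}
Outside an arc $|\kappa|\le C\rho$, the direction of $P_1$ turns strictly in
one sense. A closed curve visiting that region would have a nonzero winding
number. Since $n_0=0$, we conclude that $|\kappa|\le C\rho$ for all real $x$.

Equation (\ref{ric}) gives no useful pointwise bound on $\kappa'$, because
$\delta$ can be arbitrarily small in comparison with $\rho$. The total
variation, however, has a bound independent of $\delta$. It equals
$\int{\cal N}(z)dz$, where ${\cal N}(z)$ is the number of solutions of
$\kappa(x)=z$ in one period. For almost every $z$ these crossings are
transversal and alternate in direction. By Eq.~(\ref{ric}), $g(\cdot,z)$ then
has a zero between any two successive crossings on the circle. So
${\cal N}(z)$ is at most the number of real zeros of $g(\cdot,z)$ in a period.

For $|z|\le C\rho$, this function is analytic and $O(\rho^3)$ in
$|{\rm Im}\,x|\le h/4$. Cover the period by $O(1/h)$ disks of radius $h/8$
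with real centers $x_j$. Jensen's formula in the disks of twice this radius
gives
\begin{equation}
{\cal N}(z)\le\sum_j\log_2\frac{C\rho^3}{|g(x_j,z)|}.
\end{equation}
Each $g(x_j,z)$ is a quadratic polynomial in $z$ whose leading coefficient has
modulus at least $\rho/2$. If its roots are $z_\pm$, the $j$th term is at most
$C+\sum_\pm\log_2(\rho/|z-z_\pm|)$. The integral of this over $|z|\le C\rho$
is bounded above by a constant times $\rho$, wherever the roots lie. Therefore
\begin{equation}
\int_0^1|\kappa'(x)|\,dx\le C\rho/h . \label{var}
\end{equation}

At $t=0$ we have $x=q\theta$, so the variation in $\theta$ is at most
$Cq\rho/h\le C\rho^{11/16}$. Let $\tilde\kappa(\theta)$ be the slope of
$De^YP_1$. Both $Y$ and $\partial_\theta Y$ are $O(\rho^{5/2}/h)$, and $D$
divides slopes by $d^2>1$. Hence the maximum and the variation of
$\tilde\kappa$ are $O(\rho^{11/16})$. If $\xi_s$ is the polar angle of the
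first column of $Z_s$, Eq.~(\ref{Z}) gives, modulo $\pi$,
\begin{equation}
\xi_{s+1}(\theta)-\xi_s(\theta)=\int_0^{\tilde\kappa(\theta)}
\frac{dz}{|Z_s(\theta)(1,z)^T|^2}.
\end{equation}
The integrand and its $\theta$-derivative are bounded by
$C\|Z_s\|_{h_s}^4/h_s\le C\rho_s^{-1/25-1/16}$. Consequently
\begin{equation}
\max|\xi_{s+1}-\xi_s|+\int_0^1|\xi_{s+1}'-\xi_s'|\,d\theta
\le C\rho_s^{1/2}.
\end{equation}
The right side is summable, so $\xi_s$ converges to an absolutely continuous
$\xi$. The time-one map of $a_sN+O(\rho_s^5)$ fixes $(1,0)^T$ up to
$O(\rho_s^4)$. By Eq.~(\ref{Zbound}), $A(\theta)$ then maps $\xi_s(\theta)$ to
$\xi_s(\theta+\sigma)+O(\rho_s^3)$, and the limit $\xi$ is invariant.

Along $\xi$, the quantity $\ln(|U_{k+1}|/|U_k|)$ is an absolutely continuous
function of $\theta_k$. Its mean vanishes because $\gamma(0)=0$. By (d) and
the continuity of $\xi$, we get $U_{k+q_n}=\pm U_k+o(|U_k|)$. Summing
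Eq.~(\ref{arg}) over $q_n$ sites and applying (d) to $\chi$ shows that the
factor relating $\psi$ to $u$ is multiplied by $\Theta_n(k)+o(1)$ between $k$
and $k+q_n$. This gives Eq.~(\ref{gap}) and completes the proof of (i).

We turn to (ii). Given a positive solution $u$ at $E_{min}$, put
\begin{equation}
L(k,k')=\sum_{j=k}^{k'-1}\frac1{w_ju_ju_{j+1}}=-L(k',k) \label{L}
\end{equation}
for $k\le k'$. The constancy of the Wronskian shows that every solution has
the form $u_k[b_1+b_2L(0,k)]$, so a real one changes sign at most once. If the
solution along $\xi$ were not of one strict sign, it would take opposite signs
at two sites at distance one or two. This is an open condition on $\theta_k$
and would recur infinitely often. Hence we may take $u$ to be the solution
along $\xi$. Neighboring values of $u$ have bounded ratios by
Eq.~(\ref{real}), so (i) gives $u_{k+q_n}/u_k\to1$ uniformly. This is the
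first line of Eq.~(\ref{flow}). It also shows that $L(0,k)$ diverges in both
directions. Any solution with $b_2\ne0$ therefore changes sign, which proves
uniqueness.

Let $L_n(k)=L(k,k+q_n)$. Inserting the two solutions $\psi_j$ and
$\psi_jL(k,j)$ in Eq.~(\ref{dec}) yields the exact relations
\begin{equation}
f_n=\frac{\zeta_n}{\zeta_{n+1}}\frac{L_n}{L_{n+1}},\qquad
e_n=-\zeta_n\Big(1-\frac{L_n}{L_{n+1}}\Big).
\end{equation}
A shift by $q_n$ changes each term of Eq.~(\ref{L}) by a factor $1+o(1)$.
Matching the terms modulo $q_n$, we obtain for any fixed integer $M$
\begin{equation}
L_n(k+j)=[1+o(1)]L_n(k),\qquad0\le j\le Mq_n . \label{slow}
\end{equation}
On the other hand, interchanging two summations gives
\begin{equation}
\sum_{j=0}^{q_{n+1}-1}L_n(k+j)=\sum_{j=0}^{q_n-1}L_{n+1}(k+j).
\end{equation}
The right side is $[1+o(1)]q_nL_{n+1}(k)$. If $q_{n+1}\le Mq_n$, the left side
is $[1+o(1)]q_{n+1}L_n(k)$. Otherwise it is at least $[1+o(1)]Mq_nL_n(k)$, and
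both $L_n/L_{n+1}$ and $q_n/q_{n+1}$ are below $1/M+o(1)$. Since $M$ is
arbitrary, $L_n/L_{n+1}-q_n/q_{n+1}\to0$ uniformly, and (ii) follows.

For (iii), we rescale the phase near a suitable point, as in the
renormalization of Avila and Krikorian \cite{AK}. The use of such limits
together with (a) to deduce subcriticality is described in Ref.~\cite{WZ} for
cocycles that are $L^2$-conjugate to rotations. Here the necessary bounds come
from the ground state.

Let $q=q_n$. For the chain with phase $\theta$, let $H(\theta)$ be the matrix
that sends the initial vector of an arbitrary solution $\tilde u$ to
$(\tilde u_0,\tilde u_q-\tilde u_0)$. For $\ell=q_{n-1}$ and $\ell=q_n$, put
$T_\ell=H(\theta+\ell\sigma)A_\ell(\theta)H(\theta)^{-1}$, where $A_\ell$ is
the $\ell$-step transfer matrix. Take $\theta$ on the orbit of $\phi$ and move
the origin to that site. By hypothesis, $H$ sends the solution
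$u_k[b_1+b_2L(0,k)]$ to $u_0(b_1,b_2L_n(0))$, up to a matrix $1+o(1)$. The
hypothesis also implies Eq.~(\ref{slow}). It follows that
\begin{equation}
T_\ell=\begin{pmatrix}1&O(1)\\0&1\end{pmatrix}+o(1), \label{T}
\end{equation}
the upper right entry being $L(0,\ell)/L_n(0)\le1$. Moreover,
$|\det H|=u_0u_qL_n(0)\ge1/C$. The orbit is dense, so both estimates hold for
all real $\theta$.

The entries of $(T_\ell-1)\det H$, and $\det H$ itself, are analytic and
bounded by $e^{Cq}$ in a fixed strip. By the three-lines theorem, each of them
is bounded in $|{\rm Im}\,\theta|\le1/q$ by $C$ times its maximum on the real
axis, plus $C/q$. Let $|\det H|$ attain its real maximum at $\theta_*$. The
functions $\det H(\theta_*+z/q)/\det H(\theta_*)$ are then uniformly bounded
for $|{\rm Im}\,z|<1$. Along a subsequence they converge to an analytic
function which equals one at $z=0$. Choose $0<y<1$ so that this function has
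no zero on the segment $[-1,1]+iy$. Dividing by $\det H$, we see that
Eq.~(\ref{T}) holds on $I+iy/q$, where $I$ is the interval between
$\theta_*+\delta_{n-1}$ and $\theta_*+\delta_n$.

The return times of the rotation to $I$ are $q_{n-1}$ and $q_n$, and the
returns have frequency $|I|<2/q$. A constant diagonal conjugation, depending
on $n$, makes both matrices (\ref{T}) equal to $1+o(1)$. Therefore
$\gamma(y/q)=o(1/q)$ along the subsequence. By (a), $\gamma$ and its slope
vanish at the origin, and $\gamma$ vanishes nearby. This proves (iii).

For (iv), set $t_a=1$ and $t_b=\lambda<1$. The field $\xi$ is a smooth
function of $g_\sigma(\theta-\sigma)$, and conversely, where
$g_\sigma(\theta_k)=\ln(u_{k+1}/u_k)$. The function $g_\sigma$ has zero mean
and satisfies
\begin{equation}
e^{g_\sigma(\theta)}+e^{-g_\sigma(\theta-\sigma)}
=2\lambda\cos2\pi\theta-E , \label{harp}
\end{equation}
so it is bounded uniformly in $\sigma$. Fix $C$ and suppose that the fluxes
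for which $g_\sigma$ has modulus $C\omega$ accumulate at a reduced fraction
$p/q$. The Arzel\`a--Ascoli theorem then gives a continuous solution $g$ of
Eq.~(\ref{harp}) with zero mean, for $\sigma=p/q$ and some $E$. The sum
$\Gamma(\theta)=\sum_{j=0}^{q-1}g(\theta+jp/q)$ has period $1/q$, and
$e^{\Gamma}$ is an eigenvalue of $A_q$. Chambers' formula \cite{Chambers} for
the trace gives
\begin{equation}
2\cosh\Gamma(\theta)={\rm const}\pm2\lambda^q\cos2\pi q\theta .
\end{equation}
Thus $\Gamma$ vanishes at most once per period and cannot change sign, which
contradicts its zero mean. The set of such fluxes is therefore nowhere dense.
Taking the union over integer $C$ proves (iv). The last assertion of (iv)
follows with a logarithmic $\omega$.

Part of Eq.~(\ref{flow}) survives outside the extended phases. Since $u$ is
positive, Eq.~(\ref{arg}) and (d) alone give
$\zeta_n=|\zeta_n|[\Theta_n+o(1)]$. This explains why the complex ratios
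reported in Ref.~\cite{KS} for $t_d>t_a$, namely $(.0348,.208)$ on the critical
line and $(.0285,.170)$ for the localized fluctuations, are both proportional
to $(.165,.986)$. Furthermore, $w$ is known to be unchanged when $t_a$ and
$t_d$ are exchanged at fixed $t_{ab}t_{a\bar b}$ \cite{BJK}. The exchanged
couplings are real if $t_a^2\ge4t_{ab}t_{a\bar b}$, which includes the
triangular lattice. In this range the complex critical and localized ground
states have exactly the same moduli as their partners with $m=0$.

In summary, the band edge decimation flow has been determined in both extended
phases for every irrational flux. Its limit is the flow of the free chain
multiplied by a quadratic phase, whose coefficient is the winding number of
the hopping. The reentrant transition is a jump of this integer, and general
analytic hoppings give an extended universality class for each value of it.
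Uniform convergence of the scaling ratios to modulus one is equivalent to
subcriticality.

The universality does not require a smooth Bloch wave, which is absent for a
residual set of fluxes already in the Harper equation. It comes from the bound
(\ref{var}), in which the small denominator does not appear. We have not
computed the moduli of the scaling ratios in the critical and localized
phases, and the line $t_d=t_a$, where the hopping vanishes, lies outside our
analysis.

\begin{table}[h]
\caption{Limits of the ground state scaling ratio $\zeta_n(0)$ in the reentrant
phase at $\phi=1/2$, from Eq.~(\ref{zeta}). All partial quotients of $\sigma$
equal $r$. The third column is the cosine and sine of $\pi/\sqrt{r^2+4}$. The
first row agrees with Ref.~\cite{KS}. In the ordinary extended phase the
corresponding entry is $(1,0)$ for every irrational flux.}
\begin{ruledtabular}
\begin{tabular}{cccc}
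$r$ & $\sigma$ & $(|{\rm Re}\,\zeta|,|{\rm Im}\,\zeta|)$ & Period\\
\hline
1 & $(\sqrt5-1)/2$ & (.165, .986) & 6\\
2 & $\sqrt2-1$ & (.444, .896) & 2\\
3 & $(\sqrt{13}-3)/2$ & (.644, .765) & 6\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
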